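\documentclass{amsart}
\usepackage{amssymb}

\def\Oscr{{\mathcal O}}
\def\Lscr{{\mathcal L}}
\def\Escr{{\mathcal E}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Der{\operatorname{Der}}
\def\Spec{\operatorname{Spec}}
\def\HH{\operatorname{HH}}
\def\THH{\operatorname{THH}}
\def\TC{\operatorname{TC}}
\def\at{\operatorname{at}}
\def\ks{\operatorname{ks}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\can{\operatorname{can}}
\def\Id{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Belyi theorem for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

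\begin{document}

\begin{abstract}
Let $X$, $Y$ be smooth projective varieties with $\dim Y>\dim X$, in
characteristic zero or in large characteristic. We determine when the identity
of the derived category of $X$ is a direct summand of a Fourier--Mukai functor
which factors through $Y$.

A complex $n$-fold has this property for $Y=\PP^{n+1}$ if and only if it is
defined over $\overline{\QQ}$. Over a perfect field of characteristic $p>2n$
the same property is equivalent to liftability modulo $p^2$. In an appendix we
show that $n+1$ cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$, $Y$ be smooth projective varieties over a field $k$, of dimensions
$n$, $m$. We say that $X$ is a \emph{derived retract} of $Y$, and we write
$X\preceq Y$, if there are Fourier--Mukai functors
\begin{equation}
\label{eq-retract}
D^b(X)\longrightarrow D^b(Y)\longrightarrow D^b(X)
\end{equation}
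such that the structure sheaf of the diagonal is a direct summand of the kernel
of the composition.

This happens when $D^b(X)$ is an admissible subcategory of $D^b(Y)$, and also
when $Y$ is a finite cover of $X$ whose degree is invertible in $k$. The
corresponding relation between algebras is known as separable division
\cite{BE,Linckelmann}. For Landau--Ginzburg models it underlies the orbifold
equivalence of Carqueville and Runkel \cite{CR}.

By Belyi's theorem \cite{Belyi} a complex curve is defined over
$\overline{\QQ}$ if and only if it covers $\PP^1$ with at most three branch
points. It is an old problem to characterize the varieties over
$\overline{\QQ}$ of higher dimension by comparing them with projective space.
There are answers for surfaces, due to Paranjape \cite{Paranjape} and
Gonz\'alez-Diez \cite{GD}, and for complete intersections of general type, due
to Javanpeykar \cite{Javanpeykar}. In this paper we give an answer in terms of
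\eqref{eq-retract} which applies to all smooth projective varieties. For
complex $X$ we prove (see Theorem \ref{thm-belyi})
\[
X\preceq\PP^{n+1}\quad\Longleftrightarrow\quad
X\text{ is defined over }\overline{\QQ}.
\]
Over a perfect field of characteristic $p>2n$ the same argument yields
\[
X\preceq\PP^{n+1}\quad\Longleftrightarrow\quad X\text{ lifts to }W_2(k).
\]
So the hypothesis of Deligne and Illusie \cite{DI} takes the place of the
hypothesis of Belyi. There is also a relative version (see Theorem
\ref{thm-relative}). For complex varieties one has $X\preceq Y^{n+1}$ if and
only if every algebraically closed field of definition of $Y$ is a field of
definition of $X$.

All this follows from a necessary and sufficient cohomological condition for
$X\preceq Y$ when $m>n$ (see Theorem \ref{thm-criterion}). To obtain it we use
jets along the diagonal to express the splitting of \eqref{eq-retract} by a
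trace of Atiyah classes, of the kind which occurs in the semiregularity map of
Buchweitz and Flenner \cite{BF}. Such traces are Chern characters on a first
order thickening of $X\times Y$. We produce enough of them with the
Dundas--Goodwillie--McCarthy theorem. In characteristic zero the description of
the K-theory of a thickening by absolute differential forms is not new. It goes
back to Bloch and Goodwillie \cite{Goodwillie}, and it is the basis of the work
of Green--Griffiths \cite{GG} and Bloch--Esnault--Kerz \cite{BEK} on
deformations of cycles.

We should say what is not done here. The formulation of the problem by derived
retracts is our own, and we prove nothing about branch loci. The kernels we
obtain are not explicit. Finally, for $m=n$ we give only necessary conditions
(see Theorem \ref{thm-criterion} and Appendix \ref{app}).

\section{Notation and conventions}
A variety is a smooth, projective, geometrically connected $k$-scheme of
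positive dimension. We write $p$ for the characteristic of $k$, and \emph{we
put $p=\infty$ in characteristic zero}. All inequalities which ask for $p$ to be
large then hold.

Functors between categories of complexes are derived, and so are exterior powers
of complexes. The symbols $\Omega_X$, $T_X$, $\omega_X$ refer to
differentiation over $k$. A complex or a spectrum is $c$-connective if its
homotopy groups $\pi_i=H^{-i}$ vanish for $i<c$. Universal signs play no role
and are written $\pm$.

The varieties $X$, $Y$ always have dimensions $n$, $m$. The projections of
$X\times Y$ to $X$ and $Y$ are denoted by $\pi$ and $\rho$, and
\[
\Lscr=\pi^*\omega_X^{-1}\otimes\rho^*\omega_Y .
\]
The projection $\Omega_{X\times Y}\to\pi^*\Omega_X$ and the trace map
$\pi_*\rho^*\omega_Y[m]\to\Oscr_X$ define
\begin{equation}
\label{eq-int}
\textstyle\int:H^{m+j}(X\times Y,\Omega^{n-j}_{X\times Y}\otimes\Lscr)\to
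H^j(X,\Omega_X^{n-j}\otimes\omega_X^{-1})=H^j(X,\wedge^jT_X).
\end{equation}
For $j=0$ this map takes values in $k$.

\section{Kodaira--Spencer classes, jets and traces}
\subsection{The absolute cotangent complex}
\label{sec-cot}
Our reference is \cite{Illusie}. For a variety $X$ let $\LL_X$ be the cotangent
complex of $X$ over $\ZZ$, and let $W$ be that of $k$ over $\ZZ$. There is a
distinguished triangle
\[
W\otimes_k\Oscr_X\to\LL_X\to\Omega_X\xrightarrow{\ \ks_X\ }W\otimes_k\Oscr_X[1].
\]
We call $\ks_X$ the Kodaira--Spencer class of $X$. It vanishes for projective
spaces. The complex $\LL_{X\times Y}$ is the homotopy pushout of $\pi^*\LL_X$
and $\rho^*\LL_Y$ along $W\otimes_k\Oscr_{X\times Y}$.

The complex $\wedge^q\LL_X$ has a finite filtration with quotients
$\wedge^iW\otimes_k\Omega_X^{q-i}$. The connecting map
\begin{equation}
\label{eq-conn}
\Omega^q_X\to W\otimes_k\Omega_X^{q-1}[1]
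\end{equation}
between the first two quotients is contraction with $\pm\ks_X$. For $q=n$ it is
identified with $\pm\ks_X$ through $\Omega_X^{n-1}\otimes\omega_X^{-1}=T_X$.

If $k$ is perfect and $p<\infty$ then $W=k[1]$. In that case
$\ks_X\in H^2(X,T_X)$ is the obstruction to lifting $X$ to $W_2(k)$
\cite[Ch.~III, \S2]{Illusie}.

\subsection{Fields of definition}
\label{sec-fields}
Assume $p=\infty$. Then $W=\Omega_{k/\QQ}$ is a vector space with dual
$\Der(k)$, and $\ks_X\in H^1(X,T_X)\otimes_kW$. A derivation $\delta$ of $k$
extends to $\Oscr_X$ if and only if $\ks_X(\delta)\in H^1(X,T_X)$ is zero. Let
$W_X\subset W$ be the smallest subspace such that
$\ks_X\in H^1(X,T_X)\otimes_kW_X$. The derivations which extend to $\Oscr_X$
form the annihilator $W_X^\perp$. Let $k_X\subset k$ be their field of
constants.

\begin{theorem}[{Buium \cite[Ch.~II]{Buium}}]
\label{thm-buium}
If $k$ is algebraically closed of characteristic zero then $k_X$ is the smallest
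algebraically closed subfield of $k$ over which $X$ can be defined.
\end{theorem}

For such $k$ a derivation vanishing on $k_X$ therefore extends to $\Oscr_X$, so
that $W_X^\perp=\Der(k/k_X)$. We deduce
\begin{equation}
\label{eq-fields}
k_X\subset k_Y\iff W_X\subset W_Y,\qquad\qquad
k_X=\overline{\QQ}\iff\ks_X=0.
\end{equation}

\subsection{Atiyah classes}
\label{sec-at}
Let $Z$ be a variety and $F\in D^b(Z)$. The first order jets fit in an exact
sequence of complexes
\[
0\to F\otimes\Omega_Z\to \mathrm{J}^1(F)\to F\to0 .
\]
Its class $\at(F):F\to F\otimes\Omega_Z[1]$ is the Atiyah class. By iterating
and taking wedge products we get $\at(F)^q:F\to F\otimes\Omega_Z^q[q]$. The
definition also makes sense for vector bundles on singular $k$-schemes. We use
the following standard properties \cite{BF,Illusie}.
\begin{enumerate}
\item The Atiyah class is natural in $F$ and compatible with pullback.
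\item It lifts to $F\to F\otimes\LL_Z[1]$. Hence $\at(F)^q$ lifts to
$F\otimes\wedge^q\LL_Z[q]$.
\item On a product $X\times S$ let $\at_X$ be the component with values in
$\Omega_X$. It commutes with pushforward in the variable $S$ and with tensoring
by complexes coming from $S$.
\end{enumerate}
The last property holds because $\at_X$ is obtained by letting a morphism of
kernels $\Oscr_\Delta\to\Delta_*\Omega_X[1]$ act on the variable $X$.

\subsection{Traces}
If $V$ is a vector bundle on $Z$ and $\xi\in\Ext^j(F,F\otimes V)$ then we put
\[
\tau_q(F,\xi)=\tr(\at(F)^q\circ\xi)\in H^{q+j}(Z,\Omega_Z^q\otimes V).
\]
For $V=\Oscr_Z$ this is, up to a factor, the semiregularity map of \cite{BF}.
We say that a class in $H^i(Z,\Omega_Z^q\otimes V)$ is \emph{absolute} if it
comes from $H^i(Z,\wedge^q\LL_Z\otimes V)$. By property (2) the classes
$\tau_q(F,\xi)$ are absolute.

\section{Derived retracts}
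For $F,G\in D^b(X\times Y)$ we put
\[
G*F=\pr_{12*}(\pr_{13}^*G\otimes\pr_{23}^*F)\in D^b(X\times X),
\]
where the projections are those of $X\times X\times Y$. Thus $X\preceq Y$ means
that $\Oscr_\Delta$ is a direct summand of some $G*F$.

For $K\in D^b(X\times X)$, duality and adjunction for the diagonal
$\Delta:X\to X\times X$ give natural isomorphisms
\begin{align*}
\Hom(\Oscr_\Delta,K)&\cong\Hom(\omega_X[n],\Delta^*K):a\mapsto a^\sharp,\\
\Hom(K,\Oscr_\Delta)&\cong\Hom(\Delta^*K,\Oscr_X):b\mapsto b^\flat.
\end{align*}
Let $\at_2(K)$ be the component of the Atiyah class along the second factor. We
define $\langle b,a\rangle\in k$ as the composition
\[
\omega_X[n]\xrightarrow{a^\sharp}\Delta^*K
\xrightarrow{\Delta^*\at_2(K)^n}\Delta^*K\otimes\omega_X[n]
\xrightarrow{b^\flat\otimes1}\omega_X[n].
\]
The next lemma is a form of the description of the
Hochschild--Kostant--Rosenberg isomorphism by the Atiyah class of the diagonal
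\cite{Caldararu,Markarian}.

\begin{lemma}
\label{lem-pairing}
Assume $p>n$. Then $b\circ a\neq0$ if and only if $\langle b,a\rangle\neq0$.
\end{lemma}
\begin{proof}
Naturality of the Atiyah class gives
$\langle b,a\rangle=\langle\Id,b\circ a\rangle$. Since $\End(\Oscr_\Delta)=k$
it suffices to show $\langle\Id,\Id\rangle\neq0$. This may be done near a point
of the diagonal.

Choose \'etale coordinates, and call them $x_i$ on the first factor and $y_i$
on the second. Then $\Oscr_\Delta$ is resolved by the Koszul complex with
generators $e_i$ and $de_i=x_i-y_i$. The map $\Id^\sharp$ identifies $\omega_X$
with the lowest cohomology sheaf of $\Delta^*\Oscr_\Delta$, which is generated
by $e_1\cdots e_n$. The class $\at_2$ is represented by the derivative of the
differential with respect to $y$, that is by
$\pm\sum_idy_i\,\partial/\partial e_i$. Its $n$-th power sends $e_1\cdots e_n$
to $\pm n!\,dy_1\wedge\cdots\wedge dy_n\ne0$.
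\end{proof}

\begin{proposition}
\label{prop-retract}
Assume $p>n$. Then $X\preceq Y$ if and only if there are $F\in D^b(X\times Y)$
and $\xi\in\Ext^{m-n}(F,F\otimes\Lscr)$ such that $\int\tau_n(F,\xi)\neq0$.
\end{proposition}
\begin{proof}
By base change $\Delta^*(G*F)=\pi_*(G\otimes F)$. Put
$F^R=F^\vee\otimes\rho^*\omega_Y[m]$. Duality for $\pi$ gives isomorphisms
\[
\Hom(G*F,\Oscr_\Delta)=\Hom(\pi_*(G\otimes F),\Oscr_X)=\Hom(G,F^R)
\]
which are natural in $G$. So every map $G*F\to\Oscr_\Delta$ factors through the
map $\epsilon:F^R*F\to\Oscr_\Delta$ which corresponds to the identity of $F^R$.
It follows that $X\preceq Y$ if and only if $\epsilon\circ a\neq0$ for some $F$
and some $a:\Oscr_\Delta\to F^R*F$.

Such an $a$ is the same thing as an element $\xi$ of
\[
\Hom(\omega_X[n],\pi_*(F^R\otimes F))=\Ext^{m-n}(F,F\otimes\Lscr).
\]
By \S\ref{sec-at}(3) the class $\at_2(F^R*F)$ is induced by $\at_X(F)$. The map
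$\epsilon^\flat$ is the trace $F^\vee\otimes F\to\Oscr$ followed by the trace
map for $\pi$. Hence $\langle\epsilon,a\rangle=\pm\int\tau_n(F,\xi)$, and we
conclude by Lemma \ref{lem-pairing}.
\end{proof}

\begin{remark}
The scalar $\epsilon\circ a$ is a twisted version of the quantum dimension of
a defect in \cite{CR}. When the canonical bundles are trivial and $m=n$ one may
take $\xi=\Id$. We will be in the opposite situation, where $\xi$ has positive
degree.
\end{remark}

\section{A digression on K-theory}
\label{sec-K}
In this section $Z$ is a variety of dimension $d$ and $V$ is a vector bundle on
$Z$. We fix $q\ge0$ and we assume
\begin{equation}
\label{eq-p}
p\ge d,\qquad p>q+1.
\end{equation}
Put $Z'=\Spec_Z(\Oscr_Z\oplus V)$ with $V^2=0$. We grade $\Oscr_{Z'}$ by giving
$V$ weight one.

\subsection{What we use}
\label{sec-facts}
The topological Hochschild homology $\THH$ of a scheme is a spectrum with an
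action of the circle $S^1$. The action defines an operator $B$ of degree one on
homotopy groups, which lifts Connes' operator on Hochschild homology. The
Dennis trace factors as $K\to\TC\to\THH^{hS^1}\to\THH$. All these theories
satisfy Zariski descent \cite{GH,TT}.
\begin{enumerate}
\item The trace induces an equivalence $K(Z',Z)\simeq\TC(Z',Z)$ between the
relative theories. For nilpotent extensions of rings this is
\cite[Thm~7.0.0.2]{DGM}, which contains the theorem of Goodwillie
\cite{Goodwillie}. The global statement follows by descent.
\item For $\QQ$-schemes $\TC=\THH^{hS^1}$. For $\mathbb F_p$-schemes $\TC$ is
the fiber of $\can-\varphi:\THH^{hS^1}\to\THH^{tS^1}$, where $\varphi$ is the
Frobenius. For any spectrum $T$ with a circle action there is a fiber sequence
\begin{equation}
\label{eq-norm}
\Sigma T_{hS^1}\xrightarrow{\mathrm{Nm}}T^{hS^1}\xrightarrow{\can}T^{tS^1},
\end{equation}
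and if $T$ is $\THH$ of a scheme then
$\Sigma T\to\Sigma T_{hS^1}\to T^{hS^1}\to T$ induces $\pm B$. See \cite{NS}.
\item The grading yields an equivariant decomposition
$\THH(Z')=\bigoplus_{w\ge0}T(w)$ with $T(0)=\THH(Z)$. The Frobenius multiplies
weights by $p$. See \cite[\S3 and App.~A]{AMMN}.
\item The fiber of $\THH(\ZZ)\to\ZZ$ is $(2p-1)$-connective after localization
at the prime $p$. This is B\"okstedt's computation, see e.g.\ \cite{LM}.
\end{enumerate}
For $i<p$ we also need the map on Hochschild chains
\begin{equation}
\label{eq-mu}
\mu_i(a_0\otimes\cdots\otimes a_i)=\frac1{i!}\,a_0\,da_1\wedge\cdots\wedge da_i .
\end{equation}
For smooth algebras it induces an isomorphism $\HH_i\cong\Omega^i$, and in
general $\mu_{i+1}B=d\mu_i$ if $i+1<p$ \cite{Loday}. For a projective
$k$-scheme $S$ we obtain natural maps
\[
\mu_i:\pi_j\THH(S)\to\HH_j(S/k)\to H^{i-j}(S,\Omega^i_{S/k}).
\]

\subsection{Lifting to K-theory}
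We regard $\Omega_Z^q\otimes V$ as a subsheaf of $\Omega^q_{Z'/k}$.

\begin{lemma}
\label{lem-thh}
If $\eta\in H^{q+1}(Z,\Omega_Z^q\otimes V)$ is absolute then there is an
$x\in\pi_{-1}T(1)$ such that $\mu_q(x)$ is the image of $\eta$ in
$H^{q+1}(Z',\Omega^q_{Z'/k})$.
\end{lemma}
\begin{proof}
Apply \eqref{eq-mu} to a functorial simplicial resolution of $\Oscr_Z$ by
polynomial algebras over $\ZZ_{(p)}$ (over $\QQ$ if $p=\infty$). We obtain
$\Oscr_Z$-linear maps of sheaves of spectra
\begin{equation}
\label{eq-hkr}
\THH(\Oscr_Z)\to\HH(\Oscr_Z/\ZZ)\to\bigoplus_{i<p}\wedge^i\LL_Z[i].
\end{equation}
For $p=\infty$ both are equivalences. For $p<\infty$ the first one is the base
change along $\THH(\ZZ)\to\ZZ$, so its fiber is $(2p-1)$-connective by
\S\ref{sec-facts}(4). The second one has $p$-connective fiber, since this is
true for polynomial algebras.

Now tensor \eqref{eq-hkr} with $V$ and take global sections. The fiber of the
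composition becomes $(p-d)$-connective, so by \eqref{eq-p} the composition is
surjective on $\pi_{-1}$. Hence $\eta$ comes from
$\pi_{-1}R\Gamma(Z,V\otimes\THH(\Oscr_Z))$. Putting $V$ in the zeroth slot of
the cyclic bar construction maps this group to $\pi_{-1}T(1)$, and this map is
compatible with \eqref{eq-mu}.
\end{proof}

The weight by weight argument in the next proof is borrowed from the
computation of the K-theory of truncated polynomial algebras in \cite{Speirs}.

\begin{lemma}
\label{lem-K}
For every $x\in\pi_{-1}T(1)$ there is a $z\in K_0(Z')$ whose Dennis trace has
weight one component $\pm Bx$.
\end{lemma}
\begin{proof}
A tensor factor $\Oscr_{Z'}$ contributes at most one to the weight. So the
weight $w$ part of the cyclic bar construction vanishes in simplicial degrees
$<w-1$, and $T(w)$ is $(w-1-d)$-connective. It follows that the direct sum of
the $T(w)$ is also their product, and that $(-)^{hS^1}$ and $(-)^{tS^1}$
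preserve this product.

Let $y_0\in\pi_0T(1)^{hS^1}$ be the image of $x$ under
$\Sigma T(1)\to\Sigma T(1)_{hS^1}\to T(1)^{hS^1}$. Its image in $\pi_0T(1)$ is
$\pm Bx$, and $\can(y_0)=0$. If $p=\infty$ then $y_0$ is an element of
$\pi_0\TC(Z',Z)$.

Assume $p<\infty$. For $w\ge p$ we have $w-1-d\ge-1$, and hence
$\pi_{-2}T(w)_{hS^1}=0$. By \eqref{eq-norm} the map
$\can:\pi_0T(w)^{hS^1}\to\pi_0T(w)^{tS^1}$ is then surjective. So we may choose
inductively
\[
y_i\in\pi_0T(p^i)^{hS^1}\quad\text{with}\quad\can(y_i)=\varphi(y_{i-1})
\qquad(i\ge1).
\]
The sequence $(y_i)_{i\ge0}$ is annihilated by $\can-\varphi$. Therefore it lifts
to $\pi_0\TC(Z',Z)$.

In both cases \S\ref{sec-facts}(1) provides the required class.
\end{proof}

\begin{lemma}
\label{lem-chern}
Let $z\in K_0(Z')$. The image of the Dennis trace of $z$ under $\mu_{q+1}$ is a
$k$-linear combination of classes $\tr(\at(E)^{q+1})$, with $E$ a vector bundle
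on $Z'$.
\end{lemma}
\begin{proof}
As $Z'$ is projective we may assume that $z$ is the class of a vector bundle.
This bundle becomes globally generated after twisting by a very ample line
bundle. So it is pulled back along a morphism $g:Z'\to M$, where $M$ is the
product of a Grassmannian and a projective space. By naturality the class under
consideration lies in $g^*H^{q+1}(M,\Omega_M^{q+1})$.

The space $H^{q+1}(M,\Omega_M^{q+1})$ is spanned by the classes of Schubert
varieties $C$ of codimension $q+1$. The trace $\tr(\at(-)^{q+1})$ is additive,
and up to sign it is the power sum of degree $q+1$ of the Chern roots. Its
value on $\Oscr_C$ is $\pm(q+1)!\,[C]$. Since $p>q+1$ it remains to resolve
$\Oscr_C$ by vector bundles and to pull back along $g$.
\end{proof}

\section{Discussion of the traces}
We can now say exactly which classes are traces.

\begin{proposition}
\label{prop-traces}
Let $Z$, $V$, $q$ be as in \S\ref{sec-K} and let $j\ge1$. The absolute classes
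in $H^{q+j}(Z,\Omega^q_Z\otimes V)$ are precisely the linear combinations of
the classes $\tau_q(F,\xi)$, where $F$ is a vector bundle on $Z$ and
$\xi\in\Ext^j(F,F\otimes V)$.
\end{proposition}
\begin{proof}
We know that traces are absolute. For the converse let $\eta$ be an absolute
class. We begin with the case $j=1$.

We have $\Omega_{Z'/k}|_Z=\Omega_Z\oplus V$. Restriction to $Z$, followed by
projection to the part which is linear in $V$, is a map
\[
r:\Omega^{q+1}_{Z'/k}\to\Omega_Z^q\otimes V .
\]
It vanishes in weights different from one, and $r\circ d=\pm\Id$ on
$\Omega^q_Z\otimes V$. Take $x$ as in Lemma \ref{lem-thh} and $z$ as in Lemma
\ref{lem-K}. Then $r\mu_{q+1}$ sends the Dennis trace of $z$ to
\[
\pm r\mu_{q+1}(Bx)=\pm rd\mu_q(x)=\pm\eta .
\]
By Lemma \ref{lem-chern} we find that $\eta$ is a linear combination of classes
$r(\tr\at(E)^{q+1})$.

Put $F=E|_Z$. The restriction of $\at(E)$ to $Z$ has two components. The first
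is $\at(F)$ and the second is some $\xi\in\Ext^1(F,F\otimes V)$. The cyclic
invariance of the trace gives
\[
r(\tr\at(E)^{q+1})=\pm(q+1)\,\tau_q(F,\xi).
\]
This settles the case $j=1$.

For $j>1$ we use induction. Choose an exact sequence of vector bundles
$0\to V\to V'\to V''\to0$ in which $V'$ is a sum of copies of a very positive
line bundle, so that no $\Omega^i_Z\otimes V'$ has higher cohomology. The
complexes $\wedge^iW$ are connective. Hence the filtration in \S\ref{sec-cot}
shows $H^{q+j}(Z,\wedge^q\LL_Z\otimes V')=0$. Thus $\eta=\partial\eta''$ for an
absolute class $\eta''\in H^{q+j-1}(Z,\Omega_Z^q\otimes V'')$, where $\partial$
is composition with $V''\to V[1]$. As
$\partial\tau_q(F,\xi'')=\pm\tau_q(F,\partial\xi'')$ we are done.
\end{proof}

\section{Discussion of the Kodaira--Spencer class}
We consider the following condition on the pair $(X,Y)$.
\begin{equation}
\label{eq-cond}
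\text{\emph{Some absolute class $y\in H^m(X\times Y,\Omega^n_{X\times Y}\otimes\Lscr)$
satisfies $\textstyle\int y\neq0$.}}
\end{equation}
Below $v\in H^m(Y,\omega_Y)$ is the class of trace one.

\begin{lemma}
\label{lem-rigid}
If $\ks_X=0$ then \eqref{eq-cond} holds. If \eqref{eq-cond} holds and
$\ks_Y=0$ then $\ks_X=0$.
\end{lemma}
\begin{proof}
If $\ks_X=0$ then $\LL_X\to\Omega_X$ has a section. So the inclusion
$\pi^*\omega_X\to\Omega^n_{X\times Y}$ lifts to $\wedge^n\LL_{X\times Y}$. We
may take for $y$ the image of $\rho^*v\in H^m(X\times Y,\pi^*\omega_X\otimes\Lscr)$.

If $\ks_Y=0$ then $W\otimes_k\Oscr_Y\to\LL_Y$ has a retraction. It induces a
map $\LL_{X\times Y}\to\pi^*\LL_X$ over $\pi^*\Omega_X$. Apply its $n$-th
exterior power and the trace map for $\pi$ to a lift of $y$. We find that
$\int y$ comes from $H^0(X,\wedge^n\LL_X\otimes\omega_X^{-1})$. So
\eqref{eq-cond} implies that $\wedge^n\LL_X\to\omega_X$ has a section. Then
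\eqref{eq-conn} vanishes for $q=n$, which means $\ks_X=0$.
\end{proof}

In the rest of this section $p=\infty$.

\begin{lemma}
\label{lem-power}
If $W_X\subset W_Y$ and $N\ge n$ then \eqref{eq-cond} holds for $(X,Y^N)$.
\end{lemma}
\begin{proof}
Consider the exact sequence
\[
H^{m-1}(Y,\Omega_Y\otimes\omega_Y)\to W\otimes_kH^m(Y,\omega_Y)\to
H^m(Y,\LL_Y\otimes\omega_Y).
\]
By Serre duality its first term is $H^1(Y,T_Y)^*$, and the first map is given by
$\pm\ks_Y$. So the image $w\cdot v$ of $w\otimes v$ in the last term vanishes
for $w\in W_Y$.

Write $\ks_X=\sum_i\theta_i\otimes w_i$ with $w_i\in W_X$. The extension
\[
0\to\rho^*\LL_Y\to\LL_{X\times Y}\to\pi^*\Omega_X\to0
\]
is obtained from $\pi^*\ks_X$ by pushout. Hence the obstruction to lifting
$1\otimes v:\pi^*\Omega_X\to\pi^*\Omega_X\otimes\rho^*\omega_Y[m]$ to a map
\[
s:\pi^*\Omega_X\to\LL_{X\times Y}\otimes\rho^*\omega_Y[m]
\]
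is $\pm\sum_i\theta_i\boxtimes(w_i\cdot v)=0$.

Pull back $s$ along the first $n$ projections $X\times Y^N\to X\times Y$ and
pull back $v$ along the other ones. The product of these maps is a map
\[
\pi^*\Omega_X^{\otimes n}\to\wedge^n\LL_{X\times Y^N}\otimes\rho^*\omega_{Y^N}[Nm].
\]
Its projection to $\pi^*\omega_X\otimes\rho^*\omega_{Y^N}[Nm]$ is the wedge
product multiplied by $\pm v^{\boxtimes N}$. Composing with a section of
$\Omega_X^{\otimes n}\to\omega_X$ we get an absolute class with integral
$\pm1$.
\end{proof}

For $\delta\in\Der(k)$ we form the powers $\ks_X(\delta)^j\in H^j(X,\wedge^jT_X)$.

\begin{lemma}
\label{lem-yukawa}
Condition \eqref{eq-cond} implies, for all $\delta\in\Der(k)$ and $j\ge1$,
\begin{equation}
\label{eq-yukawa}
\ks_Y(\delta)^j=0\quad\Longrightarrow\quad\ks_X(\delta)^j=0.
\end{equation}
The converse is true if $\dim(W_X+W_Y)\le1$.
\end{lemma}
\begin{proof}
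Let $\iota_X$, $\iota_Y$ be the contractions with $\ks_X(\delta)$,
$\ks_Y(\delta)$. They are commuting operators on
$H^\bullet(X\times Y,\Omega^\bullet_{X\times Y}\otimes\Lscr)$. An absolute class
$y$ is annihilated by \eqref{eq-conn}, so $(\iota_X+\iota_Y)y=0$. If
$\ks_Y(\delta)^j=0$ then we get $\iota_X^jy=(-1)^j\iota_Y^jy=0$. Applying
\eqref{eq-int} yields $(\int y)\ks_X(\delta)^j=0$. This proves
\eqref{eq-yukawa}.

For the converse we may assume by Lemma \ref{lem-rigid} that $W_X+W_Y=kw$ with
$w\ne0$. Choose $\delta$ with $\delta(w)=1$. Then $\LL_{X\times Y}$ contains an
extension $\Escr$ of $\Omega_{X\times Y}$ by $\Oscr\cdot w$, with class
$\ks_X(\delta)+\ks_Y(\delta)$. The exact sequence
\[
0\to\Omega_{X\times Y}^{n-1}\to\wedge^n\Escr\to\Omega^n_{X\times Y}\to0
\]
shows that every $y$ with $(\iota_X+\iota_Y)y=0$ is absolute.

Let $c\ge0$ be maximal such that $\ks_X(\delta)^c\neq0$. By \eqref{eq-yukawa}
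and Serre duality there is a $u\in H^{m-c}(Y,\Omega_Y^c\otimes\omega_Y)$ with
$\iota_Y^cu=v$. Let $1$ be the canonical section of
$\Omega_X^n\otimes\omega_X^{-1}$ and put
\[
y=\sum_{i=0}^c(-1)^i\,\iota_X^i\,\iota_Y^{c-i}(1\boxtimes u).
\]
Then $(\iota_X+\iota_Y)y=(\iota_Y^{c+1}+(-1)^c\iota_X^{c+1})(1\boxtimes u)$. The
first term vanishes because $u$ has form degree $c$, and the second by the choice
of $c$. Only the summand $i=0$ contributes to $\int y$, and it contributes
$\pm1$.
\end{proof}

\section{Main results}
\begin{theorem}
\label{thm-criterion}
If $p>n$ then $X\preceq Y$ implies \eqref{eq-cond}. If $m>n$ and $p\ge m+n$
then $X\preceq Y$ is equivalent to \eqref{eq-cond}.
\end{theorem}
\begin{proof}
The first claim follows from Proposition \ref{prop-retract}, as traces are
absolute. Assume $m>n$ and $p\ge m+n$. Then $p\ge2n+1>n+1$. So Proposition
\ref{prop-traces} applies with $Z=X\times Y$, $V=\Lscr$, $q=n$ and $j=m-n$. The
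class $y$ in \eqref{eq-cond} is therefore a linear combination of traces
$\tau_n(F,\xi)$. One of them has nonzero integral, and Proposition
\ref{prop-retract} gives $X\preceq Y$.
\end{proof}

\begin{theorem}
\label{thm-belyi}
Let $X$ be a variety of dimension $n$ over a field of characteristic zero or of
characteristic $p>2n$. The following are equivalent.
\begin{enumerate}
\item $\ks_X=0$.
\item $X\preceq Y$ for every variety $Y$ with $n<\dim Y\le p-n$.
\item $X\preceq\PP^{n+1}$.
\item $X\preceq Y$ for some variety $Y$ with $\ks_Y=0$.
\end{enumerate}
If $k$ is algebraically closed of characteristic zero then these conditions
hold if and only if $X$ is defined over $\overline{\QQ}$. If $k$ is perfect of
positive characteristic then they hold if and only if $X$ lifts to $W_2(k)$.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1) follow from Theorem
\ref{thm-criterion} and Lemma \ref{lem-rigid}. The implications
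(2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial. For the meaning of (1) see
\S\ref{sec-cot} and \eqref{eq-fields}.
\end{proof}

\begin{theorem}
\label{thm-relative}
Let $k$ be algebraically closed of characteristic zero. Let $k_X$, $k_Y$ be the
smallest algebraically closed fields of definition of $X$, $Y$. The following
are equivalent.
\begin{enumerate}
\item $k_X\subset k_Y$.
\item $X\preceq Y^N$ for every $N\ge n$ such that $Nm>n$.
\item $X\preceq Y^N$ for some $N\ge1$.
\end{enumerate}
Furthermore if $m>n$ and $X$, $Y$ are defined over a common subfield of
transcendence degree at most one over $\QQ$, then $X\preceq Y$ is equivalent to
\eqref{eq-yukawa}.
\end{theorem}
\begin{proof}
By \eqref{eq-fields} condition (1) says $W_X\subset W_Y$. So (1)$\Rightarrow$(2)
follows from Lemma \ref{lem-power} and Theorem \ref{thm-criterion}, and
(2)$\Rightarrow$(3) is trivial. Assume (3). If $\ks_Y(\delta)=0$ then
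$\ks_{Y^N}(\delta)=0$, and Theorem \ref{thm-criterion} together with Lemma
\ref{lem-yukawa} for $j=1$ gives $\ks_X(\delta)=0$. Thus
$W_Y^\perp\subset W_X^\perp$, which is (1).

Under the last hypothesis $\dim(W_X+W_Y)\le1$. It remains to combine Lemma
\ref{lem-yukawa} with Theorem \ref{thm-criterion}.
\end{proof}

In particular a complex curve $X$ is a derived retract of a given variety $Y$
of dimension at least two if and only if $k_X\subset k_Y$.

\appendix
\section{The bounds on the dimension}
\label{app}
\subsection{Statement of the result}
We show that neither the dimension $n+1$ in Theorem \ref{thm-belyi} nor the
bound $N\ge n$ in Theorem \ref{thm-relative} can be improved.

\begin{proposition}
\label{prop-sharp}
Assume $p>n$.
\begin{enumerate}
\item If $X\preceq Y$ then $m\ge n$. If in addition $\omega_X$ and
$\omega_Y^{-1}$ are ample then $m>n$.
\item Let $E$ be a complex elliptic curve with transcendental $j$-invariant and
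let $s+t>n$. Then $E^n\preceq E^t\times\PP^s$ if and only if $t\ge n$. Moreover
$E^n\preceq(E\times\PP^s)^N$ implies $N\ge n$, whatever $s$ is.
\end{enumerate}
\end{proposition}

\subsection{Proofs}
The trace of a morphism in the filtered derived category is the sum of the
traces on the graded pieces \cite[Ch.~V, \S3.7]{Illusie}. The Atiyah class
preserves every filtration by subcomplexes, since $\mathrm J^1$ is exact. Hence
$\tau_n(F,\xi)$ is additive for finite filtrations of $F$ which are preserved by
$\xi$.

\begin{lemma}
\label{lem-vanish}
Let $F\in D^b(X\times Y)$ and $\xi\in\Ext^{m-n}(F,F\otimes\Lscr)$. If $m<n$, or
if $m=n$ and $\Lscr^{-1}$ is ample, then $\tau_n(F,\xi)=0$.
\end{lemma}
\begin{proof}
Represent $\xi$ by a roof of maps of complexes and filter $F$ by its canonical
truncations. If $m<n$ then $\xi$ strictly lowers this filtration, so the trace
is zero. If $m=n$ then $\xi$ preserves the filtration, and we may assume that
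$F$ is a sheaf.

The largest subsheaf $F_0\subset F$ of finite length is preserved by $\xi$. Its
contribution comes from the $n$-th local cohomology of a vector bundle at
finitely many points. This group vanishes since $n<\dim(X\times Y)$.

Put $F_1=F/F_0$. The sheaf of endomorphisms of $F_1$ has no nonzero subsheaf of
finite length. As $\Lscr^{-1}$ is ample we get
$\Hom(F_1,F_1\otimes\Lscr^i)=0$ for $i\gg0$. So $\xi$ is nilpotent on $F_1$. The
kernels of its powers form a filtration on whose quotients $\xi$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
Part (1) follows from Proposition \ref{prop-retract} and Lemma
\ref{lem-vanish}.

For (2) let $P$ be a product of projective spaces. The class
$\ks_{E^t\times P}(\delta)$ is the sum of the pullbacks of $\ks_E(\delta)$ from
the $t$ factors, and each summand has square zero. By the K\"unneth formula its
$i$-th power, for $i\ge1$, is nonzero if and only if $\ks_E(\delta)\neq0$ and
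$i\le t$. There is a $\delta$ with $\ks_E(\delta)\ne0$, because $E$ is not
defined over $\overline{\QQ}$. All the varieties involved are defined over
$\QQ(j(E))$. The first claim now follows from the last part of Theorem
\ref{thm-relative}, and the second from Theorem \ref{thm-criterion} and Lemma
\ref{lem-yukawa}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the
Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem{Belyi} G.~V. Belyi, \emph{Galois extensions of a maximal cyclotomic
field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem{BE} P.~A. Bergh and K.~Erdmann, \emph{The representation dimension of
Hecke algebras and symmetric groups}, Adv. Math. \textbf{228} (2011).

\bibitem{BEK} S.~Bloch, H.~Esnault and M.~Kerz, \emph{Deformation of algebraic
cycle classes in characteristic zero}, Algebr. Geom. \textbf{1} (2014).

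\bibitem{BF} R.-O. Buchweitz and H.~Flenner, \emph{A semiregularity map for
modules and applications to deformations}, Compositio Math. \textbf{137} (2003).

\bibitem{Buium} A.~Buium, \emph{Differential function fields and moduli of
algebraic varieties}, Lecture Notes in Math. 1226, Springer, 1986.

\bibitem{Caldararu} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing II: the
Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005).

\bibitem{CR} N.~Carqueville and I.~Runkel, \emph{Orbifold completion of defect
bicategories}, Quantum Topol. \textbf{7} (2016).

\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem{DGM} B.~I. Dundas, T.~G. Goodwillie and R.~McCarthy, \emph{The local
structure of algebraic K-theory}, Springer, 2013.

\bibitem{GH} T.~Geisser and L.~Hesselholt, \emph{Topological cyclic homology of
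schemes}, Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999.

\bibitem{GD} G.~Gonz\'alez-Diez, \emph{Belyi's theorem for complex surfaces},
Amer. J. Math. \textbf{130} (2008).

\bibitem{Goodwillie} T.~G. Goodwillie, \emph{Relative algebraic K-theory and
cyclic homology}, Ann. of Math. \textbf{124} (1986).

\bibitem{GG} M.~Green and P.~Griffiths, \emph{On the tangent space to the space
of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Studies 157,
Princeton Univ. Press, 2005.

\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Javanpeykar} A.~Javanpeykar, \emph{Belyi's theorem for complete
intersections of general type}, Michigan Math. J. \textbf{66} (2017).

\bibitem{Linckelmann} M.~Linckelmann, \emph{Finite generation of Hochschild
cohomology of Hecke algebras of finite classical type in characteristic zero},
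Bull. London Math. Soc. \textbf{43} (2011).

\bibitem{LM} A.~Lindenstrauss and I.~Madsen, \emph{Topological Hochschild
homology of number rings}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer,
1998.

\bibitem{Markarian} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology
and the Riemann--Roch theorem}, J. London Math. Soc. \textbf{79} (2009).

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018).

\bibitem{Paranjape} K.~H. Paranjape, \emph{A geometric characterization of
arithmetic varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{112} (2002).

\bibitem{Speirs} M.~Speirs, \emph{On the K-theory of truncated polynomial
algebras, revisited}, Adv. Math. \textbf{366} (2020).

\bibitem{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of
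schemes and of derived categories}, The Grothendieck Festschrift III,
Birkh\"auser, 1990.

\end{thebibliography}
\end{document}
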